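\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Operators commuting with the Berezin transform]{Second order operators commuting with the Berezin transform, and a characterization of homogeneous domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all differential operators of order at most two that commute with the Berezin transform of an arbitrary bounded domain in $\C^n$. They are exactly the operators that are locally quadratic polynomials in holomorphic Killing fields of the Bergman metric. It follows that, up to a Bergman negligible set, a bounded domain is homogeneous if and only if its Berezin transform commutes with some second order elliptic operator. It is symmetric if and only if the operator can be chosen to be the Laplacian of a Hermitian metric. Earlier results of Engli\v{s} and Nomura concern Laplacians of K\"ahler metrics. We also show that in the compact case, Hermitian metrics lead to all flag manifolds and to nothing else.
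\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subseteq\C^n$ be a bounded domain with Bergman space $A^2(\Om)$ and Bergman kernel $K(x,\ol y)$. Write $K(x)=K(x,\ol x)$ and $dV$ for the Lebesgue measure. The \emph{Berezin transform} of $\Om$ is
\[
Bf(x)=\int_\Om \frac{|K(x,\ol y)|^2}{K(x)}\,f(y)\,dV(y).
\]
We say that a differential operator $P$ with smooth coefficients \emph{commutes with $B$} if $PBf=BPf$ for all $f\in C_c^\infty(\Om)$. The following fact goes back to Berezin \cite{Be}; see also Unterberger--Upmeier \cite{UU}.

\smallskip
\noindent{\bf Theorem A.} {\it The Berezin transform of a bounded symmetric domain commutes with the Laplace--Beltrami operator of the Bergman metric.}
\smallskip

This is the basis of the spectral theory of $B$ on symmetric domains, and its converse has been studied by several authors. Engli\v{s} \cite{E1} considered planar domains that are complete for the metric $K(z)|dz|^2$. He proved that $B$ commutes with the Laplacian of this metric only when the domain is simply connected. Nomura \cite{No} treated homogeneous Siegel domains with a natural family of invariant K\"ahler metrics, and showed that commutation forces the domain to be symmetric. Engli\v{s} \cite{E2} later characterized Hermitian symmetric spaces among K\"ahler manifolds by the commutation of the Laplace--Beltrami operator with the Berezin transform.

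In all these results the operator is the Laplacian of a K\"ahler metric. They leave open which other operators can commute with $B$, and on which domains. The answer is not the same as before, since $B$ commutes with an elliptic operator on every homogeneous domain, symmetric or not (Example \ref{ex:hom}). In this paper we solve the problem for all operators of order at most two and all bounded domains. We need three notions.

\begin{definition}
(a) A \emph{holomorphic Killing field} on an open subset of $\Om$ is a real vector field $X=\xi+\ol\xi$, with $\xi$ holomorphic, whose local flow preserves the Bergman metric $\omega=\sqrt{-1}\,\p\ol\p\log K$.

(b) A second order operator is \emph{of Hermitian type} if its principal part has the form $\sum G^{j\ol l}\p_j\p_{\ol l}$. The Laplace--Beltrami operator of any Hermitian metric is of this type.

(c) A closed subset $Z$ of a domain $N$ is \emph{negligible} if it has measure zero and every function in $A^2(N\setminus Z)$ extends holomorphically to $N$.
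\end{definition}

The domains $N$ and $N\setminus Z$ have the same Bergman kernel, so negligible sets cannot be detected by $B$. Our main result is the following.

\begin{theorem}\label{T1}
Let $\Om$ be a bounded domain in $\C^n$, $n\ge1$, with Berezin transform $B$.

(1) An operator $P$ of order at most two commutes with $B$ if and only if, near every point, $P$ is a polynomial of degree at most two, with constant coefficients, in holomorphic Killing fields.

(2) $B$ commutes with some real elliptic operator of order two if and only if $\Om$ is biholomorphic to $N\setminus Z$, where $N$ is a bounded homogeneous domain and $Z$ is negligible.

(3) $B$ commutes with some real elliptic operator of Hermitian type if and only if $\Om$ is biholomorphic to $N\setminus Z$, where $N$ is a bounded symmetric domain and $Z$ is negligible.
\end{theorem}

\begin{remark}
We assume neither pseudoconvexity, nor completeness, nor boundary regularity. The operator is not assumed to be invariant, formally self-adjoint, or related to the Bergman metric.
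\end{remark}

\begin{remark}
Our method is limited to order two. We do not know whether (2) holds for elliptic operators of arbitrary order. The case of the Laplacian of the Bergman metric in (3) is in the spirit of \cite{E2}, and we claim no novelty for it.
\end{remark}

\begin{corollary}\label{cor}
Let $\Om$ be a bounded domain.

(1) If the Bergman metric of $\Om$ is complete, then $Z=\emptyset$ in Theorem \ref{T1}.

(2) If $\Om$ is homogeneous but not symmetric, then $B$ commutes with the Laplace--Beltrami operator of some Riemannian metric, but with that of no Hermitian metric.

(3) If $\Om$ is pseudoconvex with $C^2$ boundary, then $B$ commutes with a real elliptic operator of order two if and only if $\Om$ is biholomorphic to the unit ball.
\end{corollary}

For the unweighted transform, part (2) extends Nomura's theorem from a family of invariant K\"ahler metrics to all Hermitian metrics.

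The compact case behaves differently. Let $M$ be a compact connected complex manifold with a smooth positive volume form $d\nu$, and let $(L,h)$ be a Hermitian holomorphic line bundle whose Kodaira map is an immersion. Let $K$ be the reproducing kernel of $H^0(M,L)$ for the $L^2$ inner product, and set
\[
Bf(x)=\int_M\frac{|K(x,\ol y)|_h^2}{|K(x,\ol x)|_h}\,f(y)\,d\nu(y).
\]
In local frames, $\omega=\sqrt{-1}\,\p\ol\p\log K$ is the pull-back of the Fubini--Study form. The \emph{complex Laplacian} of a Hermitian metric $(G_{j\ol l})$ is $\sum G^{j\ol l}\p_j\p_{\ol l}$. For a K\"ahler metric it is a constant multiple of the Laplace--Beltrami operator.

\begin{theorem}\label{T2}
If $B$ commutes with the complex Laplacian of some Hermitian metric on $M$, then $M$ is a flag manifold and $\omega$ is a homogeneous K\"ahler metric. Conversely, suppose that $M$ is a flag manifold and that $(L,h)$ and $d\nu$ are invariant under a transitive compact semisimple group. Then $B$ commutes with the complex Laplacian of an invariant Hermitian metric.
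\end{theorem}

Let us describe the ideas behind Theorem \ref{T1}. Commutation is equivalent to an identity for the kernel of $B$ in two points of $\Om$. We polarize it into a holomorphic identity in four independent points and freeze two of them. This produces a family of relations $A_zK(z,w)=A'_wK(z,w)$ between holomorphic differential operators. Such relations are familiar from the theory of bispectral kernels; cf.\ Casper--Yakimov \cite{CY}. The key step is Lemma \ref{lem:order}: on a bounded domain, $A$ and $A'$ must have the same order. We can therefore lower the order by differentiating in the frozen points, and first order relations come from Killing fields. Formal self-adjointness and the nondegeneracy of the Bergman metric then remove the remaining second order terms.

In \S2 we give examples and prove the lemmas that we need. Theorem \ref{T1} is proved in \S3. Corollary \ref{cor} and Theorem \ref{T2} are proved in \S4.

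\section{Examples and preliminary lemmas}

Repeated indices are summed. We write $\Om^*=\{\ol z:z\in\Om\}$ and regard $K(z,w)$ as a holomorphic function on $\Om\times\Om^*$. We put $k_y=K(\cdot,\ol y)$, $g_{j\ol l}=\p_j\p_{\ol l}\log K$, and
\[
dm=K(y)\,dV(y),\qquad E(x,y)=\frac{|K(x,\ol y)|^2}{K(x)K(y)}.
\]
Thus $Bf(x)=\int E(x,y)f(y)\,dm(y)$. Both $E$ and $m$ are biholomorphically invariant. If $A$ is a holomorphic differential operator in $z$, then $\ol A$ denotes the conjugate operator, acting in $w=\ol z$.

\subsection{Examples}

\begin{example}\label{ex:hom}
Let $N$ be a bounded homogeneous domain, and let $X_1,\dots,X_r$ be a basis of the Lie algebra of $\mathrm{Aut}(N)$. Each $X_\alpha$ commutes with $B$, since automorphisms do. So the elliptic operator $\sum X_\alpha^2$ commutes with $B$.
\end{example}

\begin{example}\label{ex:flag}
In the setting of the second half of Theorem \ref{T2}, let $X_\alpha$ be an orthonormal basis of the Lie algebra of the group for an invariant inner product. Then $P=\sum X_\alpha^2$ is invariant and elliptic, and it commutes with $B$. The isotropy group at a point contains a maximal torus whose weights on $T^{1,0}M$ lie in an open half space. So $M$ has no nonzero invariant vector field and no nonzero invariant section of $\mathrm{Sym}^2T^{1,0}M$. The second fact shows that $P$ is of Hermitian type, and the first that it has no first order terms. Hence $P$ is the complex Laplacian of an invariant Hermitian metric.
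\end{example}

\begin{example}
The kernel $K=e^{zw}$ of the Fock space satisfies $\p_zK=wK$. Here an operator of order one corresponds to an operator of order zero. So boundedness cannot be omitted in Lemma \ref{lem:order} below.
\end{example}

\subsection{The kernel identity}

Let $P^t$ be the formal transpose of $P$ with respect to $m$, for the bilinear pairing $\int f h\,dm$. We first note:
\begin{equation}\label{eq:span}
\parbox{0.82\textwidth}{a differential operator that annihilates $k_y\ol{k_y}$ at a point $x$, for all $y$ in an open set, vanishes at $x$.}
\end{equation}
Indeed, by polarization it annihilates $k_y\ol{k_{y'}}$ at $x$ for all $y,y'$. The $k_y$ span a dense subspace of $A^2(\Om)$, so it annihilates $f\ol h$ for all $f,h\in A^2(\Om)$. This includes all polynomials $f,h$.

\begin{lemma}\label{lem:id}
An operator $P$ of order at most two commutes with $B$ if and only if
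\begin{equation}\label{eq:id}
P_xE(x,y)=P^t_yE(x,y)\quad\text{on }\Om\times\Om.
\end{equation}
In this case $P^t$ also commutes with $B$, and $P$ and $P^t$ have real analytic coefficients.
\end{lemma}

\begin{proof}
The two sides of \eqref{eq:id} are the kernels of $PB$ and $BP$. Since $E$ is symmetric, exchanging $x$ and $y$ gives \eqref{eq:id} for $P^t$.

Fix $x_0\in\Om$. By \eqref{eq:span} there are points $y_1,\dots,y_s$ such that the $2$-jets of the functions $E(\cdot,y_i)$ form a basis of the space of $2$-jets at $x_0$, and hence at nearby points. The coefficients of $P$ solve the linear system $PE(\cdot,y_i)=(P^t_yE)(\cdot,y_i)$. Its matrix is invertible and its data are real analytic, so the coefficients are real analytic. The same argument applies to $P^t$.
\end{proof}

\subsection{Local isometries of the Bergman metric}

The next lemma rests on Calabi's rigidity argument \cite{Ca}. For related results on local Bergman isometries, see \cite{Mo,Yu,ETX}.

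\begin{lemma}\label{lem:iso}
Let $O\subseteq\Om$ be a ball and $F:O\to\Om$ an injective holomorphic map with $F^*\omega=\omega$. Then $K(F(z))\,|\det F'(z)|^2=K(z)$ on $O$.
\end{lemma}

\begin{proof}
The function $\log K-\log K\circ F$ is pluriharmonic. So $K=|j|^2K\circ F$ for a nowhere zero holomorphic function $j$ on $O$. By polarization, $k_z\mapsto\ol{j(z)}\,k_{F(z)}$ preserves inner products. It therefore extends to a unitary operator on $A^2(\Om)$, whose inverse $U$ satisfies
\[
Uf=j\cdot(f\circ F)\quad\text{on }O.
\]
Let $M_i$ be multiplication by $z_i$, and put $T_i=UM_iU^{-1}$. Then $T_if=F_if$ on $O$ for all $f\in A^2(\Om)$. Taking $f=1$, we see that $F_i$ extends holomorphically to $\Om$. Hence $T_i$ is multiplication by $F_i$, and $|F_i|\le\|T_i\|$.

Put $J=U1$, so that $J=j$ on $O$. For polynomials $p,q$ we have $Up=(p\circ F)J$, and thus
\[
\int_\Om (p\,\ol q)\circ F\;|J|^2\,dV=\int_\Om p\,\ol q\,dV.
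\]
By the Stone--Weierstrass theorem, $F_*(|J|^2dV)=dV|_\Om$. For every Borel set $S\subseteq O$ we get
\[
\int_S|j|^2\,dV\le \mathrm{vol}\,F(S)=\int_S|\det F'|^2\,dV.
\]
So $|j|\le|\det F'|$. The same argument, applied to $F^{-1}$ on small balls, gives the opposite inequality.
\end{proof}

Let $O\subseteq\Om$ be a ball small enough that $K\ne0$ on $O\times O^*$. Let $\kk$ be the finite dimensional real Lie algebra of holomorphic Killing fields on $O$. For $X=\xi+\ol\xi\in\kk$, set $L_X=\xi+\dv\xi$, where $\dv\xi=\p_j\xi^j$. Applying Lemma \ref{lem:iso} to the flow of $X$ gives
\begin{equation}\label{eq:kill}
X\log K+\dv\xi+\ol{\dv\xi}=0.
\end{equation}
This and its polarization have the following consequences:
\begin{gather}
X^t=-X,\qquad K\circ X\circ K^{-1}=L_X+\ol{L_X},\label{eq:k1}\\
(L_X)_zK(z,w)=-(\ol{L_X})_wK(z,w),\qquad (X_x+X_y)E=0.\label{eq:k2}
\end{gather}

\subsection{Differential relations satisfied by the Bergman kernel}

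\begin{lemma}\label{lem:order}
Let $A$ and $A'$ be holomorphic differential operators on $O$ and $O^*$, respectively, such that $A_zK(z,w)=A'_wK(z,w)$ on $O\times O^*$. If one of them has order at most $d$, then so does the other.
\end{lemma}

\begin{proof}
By the Hermitian symmetry of $K$, it suffices to exclude the case where $A$ has order at most $d$ and $A'$ has order $e>d$. Let $T$ be the holomorphic operator on $O$ with $\ol T=A'$. Choose $y\in O$ and a linear form $\ell$ at which the principal symbol of $T$ takes a value $\sigma\ne0$. For $r\ge1$ put
\[
F_r=\big((A'_w)^rK\big)(\cdot,\ol y).
\]
Then $F_r\in A^2(\Om)$, and $\langle f,F_r\rangle=(T^rf)(y)$ for all $f\in A^2(\Om)$. Below, $c$ and $C$ denote positive constants independent of $r$.

Take $f=\ell(z-y)^{er}$. We have $(T^rf)(y)=(er)!\,\sigma^r$. Since $\Om$ is bounded, $\|f\|\le C^r$. Therefore
\[
\|F_r\|^2\ge c^r\,r^{2er}.
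\]

On the other hand, $A_z$ commutes with $A'_w$, so $F_r=A^rk_y$ on $O$. Hence
\[
\|F_r\|^2=(T^rA^rk_y)(y).
\]
Start from a fixed polydisc about $y$, of radius $\rho$ and relatively compact in $O$. Shrink its radius by $\rho/(4r)$ each time one of the $2r$ operators is applied. By the Cauchy estimates, each application of $A$ multiplies the supremum norm by at most $Cr^d$, and each application of $T$ by at most $Cr^e$. Thus
\[
\|F_r\|^2\le C^r\,r^{(d+e)r}.
\]
As $e>d$, the two bounds are incompatible for large $r$.
\end{proof}

Fix a basis $X_\alpha=\xi_\alpha+\ol{\xi_\alpha}$ of $\kk$, and write $L_\alpha=L_{X_\alpha}$. By \eqref{eq:k2} we may define functions on $O\times O^*$ by
\[
u_\alpha=K^{-1}(L_\alpha)_zK=-K^{-1}(\ol{L_\alpha})_wK.
\]
Let $\mathcal M$ be the complex span of $1$ and the $u_\alpha$.

\begin{lemma}\label{lem:first}
If $A$ and $A'$ in Lemma \ref{lem:order} have order at most one, then $K^{-1}A_zK\in\mathcal M$.
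\end{lemma}

\begin{proof}
Write $A=\xi+f$ and $A'=\eta+f'$, where $\xi,\eta$ are vector fields. Restrict to $w=\ol z$. The complex vector field $V=\xi-\eta$ satisfies $V\log K=f'-f$. Its Lie derivative commutes with $\p\ol\p$, so $\mathcal L_V\omega=0$. Thus the real and imaginary parts of $V$ lie in $\kk$, and $\xi=c^\alpha\xi_\alpha$ for some constants $c^\alpha$.

The operators $A-c^\alpha L_\alpha$ and $A'+c^\alpha\ol{L_\alpha}$ satisfy the hypothesis of Lemma \ref{lem:order}, and the first has order zero. So the second has order zero as well. A function of $z$ that equals a function of $w$ is constant, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{Polarization, and the proof of part (1)}

Suppose first that $P$ is locally a polynomial in holomorphic Killing fields. By \eqref{eq:k1} and \eqref{eq:k2}, the identity \eqref{eq:id} holds near the diagonal. Both sides are real analytic on $\Om\times\Om$, so it holds everywhere, and $P$ commutes with $B$.

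Conversely, let $P$ commute with $B$. By Lemma \ref{lem:id}, so do $P+P^t$ and $P-P^t$, and the latter has order at most one. We may therefore assume that $P^t=\varepsilon P$ and that $P$ has order at most $d$, where
\[
(\varepsilon,d)=(1,2)\quad\text{or}\quad(\varepsilon,d)=(-1,1).
\]
Choose a ball $O$ about a given point, so small that the coefficients of
\[
\wt P=K\circ P\circ K^{-1}=\sum_{|I|+|J|\le d}c_{IJ}(z,w)\,\p_z^I\p_w^J
\]
are holomorphic on $O\times O^*$.

Multiply \eqref{eq:id} by $K(x)K(y)$. Then replace $(x,\ol x)$ and $(y,\ol y)$ by independent variables $(z,w)$ and $(z',w')$. We obtain
\begin{equation}\label{eq:pol}
\wt P_{(z,w)}\big[K(z,w')K(z',w)\big]=\varepsilon\,\wt P_{(z',w')}\big[K(z,w')K(z',w)\big].
\end{equation}
We regroup the variables as $a=(z,w')$ and $b=(z',w)$. Let $\Lambda(a,b)$ be the left side of \eqref{eq:pol} divided by $K(a)K(b)$. Then \eqref{eq:pol} says that $\Lambda(a,b)=\varepsilon\Lambda(b,a)$. It also gives, for fixed $b$,
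\begin{equation}\label{eq:rel}
K(a)\,\Lambda(a,b)=(A_b)_zK(a)=(A'_b)_{w'}K(a),
\end{equation}
where
\[
A_b=\sum c_{IJ}(z,w)\,\frac{\p_w^JK(b)}{K(b)}\,\p_z^I,\qquad
A'_b=\varepsilon\sum c_{IJ}(z',w')\,\frac{\p_{z'}^IK(b)}{K(b)}\,\p_{w'}^J.
\]
The terms of order $d$ in $A_b$ have $J=0$, so they do not depend on $z'$. Likewise, the terms of order $d$ in $A'_b$ do not depend on $w$. Now differentiate \eqref{eq:rel} with respect to any one coordinate of $b$. In the resulting relation, one of the two operators has order at most $d-1$. By Lemma \ref{lem:order},
\begin{equation}\label{eq:drop}
\p_bA_b\ \text{ and }\ \p_bA'_b\ \text{ both have order at most } d-1.
\end{equation}

\smallskip
{\bf Case I: $(\varepsilon,d)=(-1,1)$.} By \eqref{eq:drop}, the coefficients of $\p_z$ in $\wt P$ are independent of $w$, and those of $\p_w$ are independent of $z$. So $P=V+c$, where $c$ is a function and $V$ is the sum of a holomorphic and an antiholomorphic vector field.

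On the diagonal we have $E=1$ and $d_xE=d_yE=0$. Setting $x=y$ in \eqref{eq:id} thus gives $c=0$, and then $(V_x+V_y)E=0$. So the flows of $\mathrm{Re}\,V$ and $\mathrm{Im}\,V$ are holomorphic and preserve $E$. Since $\omega=-\sqrt{-1}\,\p_x\ol\p_x\log E$, both fields lie in $\kk$. This settles Case I.

\smallskip
{\bf Case II: $(\varepsilon,d)=(1,2)$.} By \eqref{eq:drop} and Lemma \ref{lem:first}, each first derivative of $\Lambda(\cdot,b)$ with respect to $b$ lies in $\mathcal M$. Fix $b_0$. Integrating, we get $\Lambda(\cdot,b)-\Lambda(\cdot,b_0)\in\mathcal M$ for all $b$. As $\Lambda$ is symmetric, the function
\[
\Lambda(a,b)-\Lambda(a,b_0)-\Lambda(b,b_0)+\Lambda(b_0,b_0)
\]
is a symmetric element of $\mathcal M\otimes\mathcal M$. Therefore
\begin{equation}\label{eq:dec}
\Lambda(a,b)=s(a)+s(b)+C^{\alpha\beta}u_\alpha(a)u_\beta(b),
\end{equation}
where $(C^{\alpha\beta})$ is a constant symmetric matrix and $s\in\Lambda(\cdot,b_0)+\mathcal M$.

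By \eqref{eq:rel}, we have $s=K^{-1}S_zK=K^{-1}S'_wK$ for holomorphic operators $S,S'$ of order at most two. So \eqref{eq:dec} says that $\wt P$ agrees with the operator
\[
S_z+S'_w-C^{\alpha\beta}(L_\alpha)_z(\ol{L_\beta})_w
\]
on all products $K(z,w')K(z',w)$. By \eqref{eq:span}, the two operators are equal.

Now put
\[
Q=P+\tfrac12\,C^{\alpha\beta}X_\alpha X_\beta.
\]
By \eqref{eq:k1}, we have $Q^t=Q$, and the mixed terms cancel in $K\circ Q\circ K^{-1}$. That is,
\[
K\circ Q\circ K^{-1}=R_z+R'_w
\]
for holomorphic operators $R,R'$ of order at most two. Let $r^{jl}(z)\p_j\p_l$ be the principal part of $R$, with $r^{jl}=r^{lj}$.

The operator $R_z+R'_w$ is its own transpose with respect to the measure $K^{-2}dm=K^{-1}dV$. Such an operator is determined by its principal part up to a term of order zero, and it can be written in divergence form. In particular, the coefficient of $\p_l$ in $R$ is
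\[
K\,\p_j\big(K^{-1}r^{jl}\big)=\p_jr^{jl}-r^{jl}\,\p_j\log K.
\]
This coefficient is holomorphic. Applying $\p_{\ol k}$ gives $r^{jl}g_{j\ol k}=0$, so $r^{jl}=0$. In the same way the principal part of $R'$ vanishes.

Hence $Q$ is multiplication by a function $c$. By \eqref{eq:k2}, $Q$ satisfies \eqref{eq:id} on $O\times O$, which means that $c(x)=c(y)$. So $c$ is constant, and $P=c-\frac12C^{\alpha\beta}X_\alpha X_\beta$ on $O$. This proves part (1). \qed

\subsection{The homogeneous model, and the proof of part (2)}

We next pass from local Killing fields to a global model. Uniformization results of this kind for locally symmetric Bergman metrics are due to Loi--Palmieri \cite{LP}; see also Yuan \cite{Yu} and Ebenfelt--Treuer--Xiao \cite{ETX}. We include a proof of the version that we use. It relies on the theorem of Dorfmeister--Nakajima \cite{DN}:

\smallskip
\noindent{\it A homogeneous K\"ahler manifold is a holomorphic fiber bundle over a bounded homogeneous domain, and the fiber is the product of a flat homogeneous K\"ahler manifold and a compact simply connected homogeneous K\"ahler manifold.}

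\begin{proposition}\label{prop:model}
Suppose that the fields in $\kk$ span the tangent space at the center $o$ of $O$. Then $\Om$ is biholomorphic to $N\setminus Z$, where $N$ is a bounded domain and $Z$ is negligible. Moreover, the simply connected Lie group $G$ with Lie algebra $\kk$ acts transitively on $N$ by biholomorphisms.
\end{proposition}

\begin{proof}
{\it Step 1: construction of $N$.} The group $G$ acts locally near $o$ by holomorphic isometries. By Lemma \ref{lem:iso} and polarization, for $g$ near the identity there is a unitary operator $U_g$ on $A^2(\Om)$ with
\[
U_gk_z=\ol{\det g'(z)}\;k_{gz}\quad\text{for $z$ near $o$}.
\]
The map $g\mapsto U_g$ is a strongly continuous local homomorphism. As $G$ is simply connected, it extends to a unitary representation of $G$.

The map $\iota(z)=[k_z]$ is an injective antiholomorphic immersion of $\Om$ into the projective space of $A^2(\Om)$. Let $N$ be the $G$-orbit of $\iota(o)$, with its manifold structure as a quotient of $G$. Since $U_g\iota(o)=\iota(go)$ for $g$ near the identity, $\iota$ identifies a neighborhood of $o$ with an open subset of $N$. So $N$ is an immersed complex submanifold. Give it the conjugate complex structure and the Fubini--Study metric. Then $N$ is a homogeneous K\"ahler manifold, and $\iota$ is a holomorphic isometry into $N$ near $o$.

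The manifold $N$ is complete and real analytic. Hence this germ of isometry continues along every path in $\Om$ (see \cite[Chapter I, \S11]{He}). By analyticity, each continuation coincides with $\iota$. So $\iota$ embeds $\Om$ as an open subset of $N$, and we identify $\Om$ with its image.

\smallskip
{\it Step 2: $N$ is a bounded domain.} For $x\in N$, let $v_x$ be a unit vector in the line $x$. For a bounded holomorphic function $\phi$ on $\Om$, let $M_\phi$ be multiplication by $\phi$. The function $x\mapsto\langle M_\phi v_x,v_x\rangle$ is bounded and real analytic on $N$, and it equals $\phi$ on $\Om$. It is therefore holomorphic on $N$.

Thus the coordinates of $\Om$ extend to bounded holomorphic functions on $N$. Such functions are constant on the fibers of the Dorfmeister--Nakajima fibration. So these fibers are points, and we may realize $N$ as a bounded homogeneous domain in $\C^n$. From now on we use the coordinates of this realization.

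\smallskip
{\it Step 3: $N\setminus\Om$ is negligible.} Regard $m$ as a measure on $N$ carried by $\Om$. For $f,h\in A^2(\Om)$ we have
\begin{equation}\label{eq:res}
\langle f,h\rangle=\int_N\langle f,v_x\rangle\,\ol{\langle h,v_x\rangle}\,dm(x).
\end{equation}
Since each $U_g$ is unitary, \eqref{eq:res} also holds with $g_*m$ in place of $m$.

If $p$ is a polynomial, then $M_p^*v_x=\ol{p(x)}\,v_x$ for $x\in\Om$, and hence for all $x\in N$ by analyticity. Apply \eqref{eq:res} to $M_pf$ and $M_qf$. We find that the finite measures
\[
|\langle f,v_x\rangle|^2\,dm(x)\qquad\text{and}\qquad|\langle f,v_x\rangle|^2\,d(g_*m)(x)
\]
give the same integral to every function $p\,\ol q$. They are therefore equal. As $f$ is arbitrary, $m$ is locally finite on $N$ and $G$-invariant.

It follows that $m=c\,K_N\,dV$ for a constant $c>0$, where $K_N$ is the Bergman kernel of $N$. So $Z=N\setminus\Om$ has measure zero, and $K=cK_N$ on $\Om\times\Om^*$. Computing $\|k_y\|^2$ in two ways gives $c^2=c$, so $c=1$. The restriction map $A^2(N)\to A^2(\Om)$ is isometric, and its range contains every $k_y$. It is therefore onto, and $Z$ is negligible.
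\end{proof}

Now let $P$ be a real elliptic operator of order two that commutes with $B$. By part (1), its principal symbol on a small ball $O$ is
\begin{equation}\label{eq:symbol}
\sigma=C^{\alpha\beta}X_\alpha\otimes X_\beta,
\end{equation}
where $(C^{\alpha\beta})$ is a constant real symmetric matrix. Since $\sigma$ is definite, the $X_\alpha$ span every tangent space of $O$. So Proposition \ref{prop:model} applies. The converse follows from Example \ref{ex:hom}, because $N$ and $N\setminus Z$ have the same Bergman kernel. This proves part (2). \qed

\subsection{Semisimplicity, and the proof of part (3)}

One direction follows from Theorem A. For the other, let $P$ be as above and of Hermitian type. Then the $(2,0)$ part of \eqref{eq:symbol} vanishes:
\begin{equation}\label{eq:herm}
C^{\alpha\beta}\xi_\alpha\otimes\xi_\beta=0.
\end{equation}
We will show that $\kk$ is semisimple.

For $X=\xi+\ol\xi\in\kk$, put
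\[
v_X=-\sqrt{-1}\,(\xi\log K+\dv\xi).
\]
This function is real by \eqref{eq:kill}, and $\p_{\ol l}v_X=-\sqrt{-1}\,\xi^jg_{j\ol l}$. For $Y=\eta+\ol\eta\in\kk$, equation \eqref{eq:kill} gives
\[
Y(\xi\log K+\dv\xi)=[\eta,\xi]\log K-\xi(\dv\eta)+\eta(\dv\xi).
\]
Since $\dv[\eta,\xi]=\eta(\dv\xi)-\xi(\dv\eta)$, this means that
\begin{equation}\label{eq:equiv}
Yv_X=v_{[Y,X]}=-Xv_Y.
\end{equation}

Write $v_\alpha=v_{X_\alpha}$, and consider the real function $q=C^{\alpha\beta}v_\alpha v_\beta$. As $\xi_\alpha$ is holomorphic, $\nabla_{\ol k}\nabla_{\ol l}v_\alpha=0$ for the Levi-Civita connection of $\omega$. Hence, by \eqref{eq:herm},
\[
\nabla_{\ol k}\nabla_{\ol l}\,q=-2\,g_{i\ol k}\,g_{j\ol l}\,C^{\alpha\beta}\xi_\alpha^i\xi_\beta^j=0.
\]
So the vector field $\xi_0$ defined by $\p_{\ol l}q=-\sqrt{-1}\,\xi_0^jg_{j\ol l}$ is holomorphic. The real field $X_0=\xi_0+\ol{\xi_0}$ is Hamiltonian, so it lies in $\kk$. The function $q-v_{X_0}$ is real and holomorphic, and therefore constant.

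Let $Y$ belong to an abelian ideal of $\kk$. Then $[Y,[Y,X]]=0$ for all $X\in\kk$, so $Y^2v_X=0$ by \eqref{eq:equiv}. Applying this to $X_0$ and to the $X_\alpha$, we obtain
\[
0=Y^2q=2C^{\alpha\beta}(Yv_\alpha)(Yv_\beta)=2C^{\alpha\beta}(X_\alpha v_Y)(X_\beta v_Y)=2\sigma(dv_Y,dv_Y).
\]
Since $\sigma$ is definite, $dv_Y=0$, and so $Y=0$.

Thus $\kk$ is semisimple, and the domain $N$ of Proposition \ref{prop:model} is homogeneous under a connected semisimple Lie group. By the theorem of Borel \cite{Bo} and Koszul \cite{Ko}, a bounded domain with this property is symmetric. This completes the proof of Theorem \ref{T1}. \qed

\section{Proofs of Corollary \ref{cor} and Theorem \ref{T2}}

\noindent{\bf Proof of Corollary \ref{cor}.} The Bergman metric of $N\setminus Z$ is the restriction of that of $N$. If it is complete, then $N\setminus Z$ is both open and closed in $N$. This gives (1).

For (2), the Bergman metric of a homogeneous domain is complete. So (1) and Theorem \ref{T1}(3) exclude all Hermitian metrics.

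To find a Riemannian metric, choose a connected Lie subgroup $S\subseteq\mathrm{Aut}(\Om)$ that acts simply transitively; such a subgroup exists by \cite{VGP}. Let $X_1,\dots,X_{2n}$ be a basis of its Lie algebra, regarded as vector fields on $\Om$, and take the metric for which this frame is orthonormal. Its structure functions are constant. So its Laplace--Beltrami operator is $\sum X_\alpha^2+\sum c_\alpha X_\alpha$ with constants $c_\alpha$, and it commutes with $B$ by Theorem \ref{T1}(1).

For (3), a bounded pseudoconvex domain with $C^2$ boundary has a complete Bergman metric by Ohsawa \cite{Oh}. If $B$ commutes with a real elliptic operator of order two, then $\Om$ is homogeneous by (1). By the Wong--Rosay theorem \cite{Ro}, a bounded homogeneous domain with $C^2$ boundary is biholomorphic to the ball. The converse is Theorem A. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.} The second assertion is Example \ref{ex:flag}. We prove the first.

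In local frames, define $E$ as in \S2, and put $dm=|K(y,\ol y)|_h\,d\nu(y)$. Suppose that $P=G^{j\ol l}\p_j\p_{\ol l}$ commutes with $B$. Then \eqref{eq:id} holds, and both $P$ and $P^t$ are of Hermitian type. The sections of $L$ have arbitrary $1$-jets at each point. So the proofs of \eqref{eq:span} and Lemma \ref{lem:id} apply to operators of Hermitian type, and $P$ and $P^t$ have real analytic coefficients.

Near a point $o$, polarize $\Lambda=P_xE/E=P^t_yE/E$ as in \S3.1, with $a=(z,w')$ and $b=(z',w)$. Writing $\varphi=\log K$, we have
\begin{equation}\label{eq:cpt}
\Lambda=G^{j\ol l}(z,w)\big(p_jq_l-g_{j\ol l}(z,w)\big),
\end{equation}
where
\[
p_j=\varphi_{z_j}(z,w')-\varphi_{z_j}(z,w),\qquad q_l=\varphi_{w_l}(z',w)-\varphi_{w_l}(z,w).
\]

Let $\mathcal N$ be the space of functions $u=K^{-1}A_zK=K^{-1}A'_wK$, where $A$ and $A'$ have order at most one. It is closed under conjugation. Suppose that $u\in\mathcal N$ is real on the diagonal and that $A=\xi+f$. Then $\p_{\ol l}u=\xi^jg_{j\ol l}$, so $\sqrt{-1}(\xi-\ol\xi)$ is a holomorphic Killing field of $\omega$. Hence $\mathcal N$ has a finite basis of real functions $u_\alpha$, with corresponding holomorphic fields $\xi_\alpha$. They satisfy
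\[
u_\alpha(a)=u_\alpha(z,w)+\xi_\alpha^j\,p_j,\qquad u_\beta(b)=u_\beta(z,w)+\ol{\xi_\beta^l}\,q_l.
\]

Since $P$ and $P^t$ are of Hermitian type, $\Lambda$ lies in $\mathcal N$ as a function of $a$, and also as a function of $b$. So $\Lambda=C^{\alpha\beta}u_\alpha(a)u_\beta(b)$ for some constants $C^{\alpha\beta}$. For fixed $(z,w)$, the pair $(p,q)$ ranges over a neighborhood of $0$ in $\C^{2n}$. Comparing coefficients with \eqref{eq:cpt}, we get
\[
G^{j\ol l}=C^{\alpha\beta}\xi_\alpha^j\,\ol{\xi_\beta^l},\qquad C^{\alpha\beta}u_\beta\,\xi_\alpha=0.
\]
Applying $\ol\p$ to the second equation gives $C^{\alpha\beta}\xi_\alpha\otimes\xi_\beta=0$.

Let $\theta$ be a real covector at $o$ that annihilates all the fields $\sqrt{-1}(\xi_\alpha-\ol{\xi_\alpha})$. Then $\theta(\xi_\alpha)=\theta(\ol{\xi_\alpha})$, and so
\[
G^{j\ol l}\theta_j\theta_{\ol l}=C^{\alpha\beta}\theta(\xi_\alpha)\,\theta(\xi_\beta)=0.
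\]
Hence $\theta=0$, and the holomorphic Killing fields span the tangent space at $o$.

Let $M'$ be the image of the Kodaira map. By Calabi's rigidity theorem \cite{Ca}, the local flows of these fields are induced by projective unitary transformations. These preserve the irreducible variety $M'$. So the compact group of projective unitary transformations preserving $M'$ has an orbit containing an open piece of $M'$. This orbit is a compact complex submanifold of dimension $n=\dim M$, and therefore equals $M'$.

Thus $M'$ is a projective manifold that is homogeneous under a linear algebraic group, that is, a flag manifold. In particular it is simply connected. The Kodaira map is a covering of $M'$, hence a biholomorphism, and $\omega$ is homogeneous. \qed

\end{document}
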